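\documentclass[12pt, leqno]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{Q}[thm]{Question}
\newtheorem*{thmA}{Theorem~\ref{thm:acg}}
\newtheorem*{thmB}{Theorem~\ref{thm:graph}}
\newtheorem*{thmC}{Theorem~\ref{thm:den}}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Den}{\mathrm{Den}}
\newcommand{\dist}{\operatorname{dist}}

\title{A Short Proof that the Denjoy Integral\\ is Coanalytic but not Borel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Up to additive constants, the indefinite Denjoy integrals on~$[a,b]$ form the
class $ACG_{\ast}[a,b]$. Answering a question of Dougherty and Kechris, Walsh
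proved that this class is coanalytic but not Borel, and likewise for the graph
of the indefinite integral. Westrick then proved that both sets are coanalytic
complete. Here a short proof of these results is given which uses no ordinals,
ranks, or recursively constructed functions. The reduction is the square root of
the distance to a compact subset of the Cantor set, and it is verified by
counting gaps. The same formula shows that the Denjoy integrable functions do
not form an analytic set.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Lebesgue's integral recovers an absolutely continuous function from its
derivative. Denjoy's integral does the same for a wider class, which includes
all everywhere differentiable functions. The purpose of this paper is to give a
short proof that this wider class is coanalytic but has no Borel description.

Let us first fix the terminology from descriptive set theory. A subset of a
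Polish space~$X$ is \emph{analytic} if it is the projection of a Borel subset of
$X\times Y$ for some Polish~$Y$. Complements of analytic sets are
\emph{coanalytic}, and projections of coanalytic sets are
$\mathbf{\Sigma}^1_2$. A set is \emph{coanalytic hard} if every coanalytic
subset of Baire space is its preimage under some continuous map, and it is
\emph{coanalytic complete} if in addition it is coanalytic. Since some
coanalytic subsets of Baire space are not analytic, a coanalytic hard set is
neither analytic nor Borel. We work in the Polish space $C[a,b]$ of continuous
real functions under uniform convergence, and in the Polish space $M[a,b]$ of
measurable real functions, modulo equality almost everywhere (a.e.), under
convergence in measure.

For the integral we use the definitions in \cite{Walsh}. Given
$E\subseteq[a,b]$, an \emph{$E$-edged pre-partition} is a finite
family~$\mathcal{D}$ of non-overlapping closed intervals whose endpoints lie
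in~$E$. We write $\mu(J)$ for the length of an interval~$J$, and
$\omega(F,J)=\sup\{|F(x)-F(y)|: x,y\in J\}$ for the oscillation of~$F$ on~$J$.

\begin{defn}
Let $F\in C[a,b]$. We write $F\in AC_{\ast}(E)$ if for each $\epsilon>0$ there
is $\delta>0$ such that every $E$-edged pre-partition $\mathcal{D}$ satisfies
\[
\sum_{J\in\mathcal{D}}\mu(J)<\delta \;\Longrightarrow\;
\sum_{J\in\mathcal{D}}\omega(F,J)<\epsilon .
\]
We write $F\in ACG_{\ast}[a,b]$ if $[a,b]$ is the union of countably many closed
sets~$E_n$ such that $F\in AC_{\ast}(E_n)$.
\end{defn}

\begin{defn}
A function $f\in M[a,b]$ is \emph{Denjoy integrable}, written $f\in\Den[a,b]$,
if $f=F'$ a.e.\ for some $F\in ACG_{\ast}[a,b]$. The \emph{graph of the
indefinite Denjoy integral} is
\[
\Gamma[a,b]=\{(f,F): F\in ACG_{\ast}[a,b],\ F(a)=0,\ F'=f \text{ a.e.}\}.
\]
\end{defn}

Dougherty and Kechris \cite[p.~166]{DK} asked whether the conditions which
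replace absolute continuity in such descriptive definitions of integrals can be
Borel. Walsh showed that $ACG_{\ast}$ is not. We prove his three theorems on
this subject (Theorems~1.6, 1.10 and~1.7 in the arXiv version of \cite{Walsh})
in the following stronger forms, in which the hardness assertions are due to
Westrick \cite[Theorem~2]{Westrick}.

\begin{thm}\label{thm:acg}
The subset $ACG_{\ast}[a,b]$ of $C[a,b]$ is coanalytic complete, and hence not
Borel.
\end{thm}

\begin{thm}\label{thm:graph}
The subset $\Gamma[a,b]$ of $M[a,b]\times C[a,b]$ is coanalytic complete, and
hence not Borel.
\end{thm}

\begin{thm}\label{thm:den}
The subset $\Den[a,b]$ of $M[a,b]$ is $\mathbf{\Sigma}^1_2$. It is coanalytic
hard, and hence not analytic.
\end{thm}

Before describing our argument, let us recall the two earlier ones. Walsh
introduces Cantor--Bendixson-like derivatives on closed sets and shows that they
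are Borel, so that they give rise to coanalytic ranks. He then constructs
functions of arbitrarily high rank by transfinite recursion and applies the
boundedness theorem. Westrick notes that $ACG_{\ast}$ is coanalytic by a
criterion in Saks' book, and she reduces the well-founded trees to it. To each
node of a tree she recursively attaches a family of intervals. Each interval
carries a rapidly oscillating function with many plateaus, on which the next
generation of intervals is placed, and the reduction is the sum of all these
functions. For a well-founded tree, the sum is shown to be in $ACG_{\ast}$ by
transfinite induction. For an ill-founded tree, its variation is estimated on a
perfect set, at points selected so that the later terms of the series vanish.

What is new here is the reduction, which replaces these constructions by the
formula
\begin{equation}\label{eq:idea}
F(x)=\sqrt{\dist(x,E)},
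\end{equation}
where $E$ is a compact subset of the middle-thirds Cantor set. This function
plainly depends continuously on~$E$. If $E$ is countable, then $F$ is in
$ACG_{\ast}$ straight from the definition, because $F$ is locally Lipschitz
off~$E$ and each point of~$E$ can serve as one of the sets~$E_n$. So no
induction is needed, however large the Cantor--Bendixson rank of~$E$ may be. If
instead $E$ contains all points whose nonzero ternary digits lie in a given
infinite union of long blocks, then $F$ is not in $ACG_{\ast}$. This comes down
to the inequality $2^9>3^5$.

The other ingredients are classical. The upper bound follows Westrick's route
through Saks' criterion \cite[Theorem~VII.9.1]{Saks}, which we prove in full.
Our sets~$E$ adapt the usual proof of Hurewicz's theorem that the countable
compact sets are coanalytic complete (\cite{Hurewicz}, \cite[\S27.B]{Kechris}).
There one closes a compact family of sets of integers under subsets, and we
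first stretch each integer into a block. A related non-Borelness theorem, for
the packing dimension of compact sets, is due to Mattila and Mauldin~\cite{MM}.
Non-summable oscillation on the gaps of a Cantor set is the standard obstruction
to $AC_{\ast}$, and it also drives Walsh's examples. Comparing two primitives
gap by gap, as we do for Theorem~\ref{thm:den}, is likewise a known device (see
for instance \cite{BP}).

The earlier papers contain further results which are not treated here. These
include Walsh's analysis of the ranks and his model-theoretic theorems. They
also include Westrick's computation of the complexity of each level of the rank,
her theorems on $ACG$ and $VBG$, and her improvement of $\mathbf{\Sigma}^1_2$ to
coanalytic in Theorem~\ref{thm:den}.

The plan is as follows. In \S\ref{sec:basic} we list the facts which we quote
and prove two classical lemmas. In \S\ref{sec:root} we define and verify the
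reduction. In \S\ref{sec:borel} we check that two relations are Borel, and the
three theorems are deduced at the close of that section. Some questions are
raised in \S\ref{sec:questions}.

\section{Basic Lemmas on Portions and Compact Sets}\label{sec:basic}

By an affine change of variable, we may assume from now on that $[a,b]=[0,1]$.
We put $\N=\{1,2,\ldots\}$ and identify $2^{\N}$ with the set of subsets
of~$\N$. For a compact metric space~$X$, we write $\mathcal{K}(X)$ for the
Polish space of its nonempty closed subsets under the Hausdorff metric~$d_H$.

The proof of Theorem~\ref{thm:acg} quotes only the Baire category theorem and
the fact that the trees on~$\N$ with no infinite branch form a coanalytic
complete subset of the space of all trees on~$\N$
\cite[Theorem~27.1]{Kechris}. For Theorems~\ref{thm:graph} and~\ref{thm:den} we
also quote the two textbook facts on which the definition of the integral rests
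(\cite[Chapter~6]{Gordon}, \cite[Chapter~VII]{Saks}):
\begin{enumerate}
\item[(A)] Every function in $ACG_{\ast}[c,d]$ is differentiable a.e.
\item[(B)] Two functions in $ACG_{\ast}[c,d]$ whose derivatives agree a.e.\
differ by a constant.
\end{enumerate}

Our first lemma is Saks' criterion. Call an interval \emph{rational} if its
endpoints are rational. A \emph{portion} of a set~$P$ is a nonempty set of the
form $P\cap U$, where $U\subseteq\mathbb{R}$ is a rational open interval. Note
that if $F$ is $AC_{\ast}$ on a set, then it is $AC_{\ast}$ on every subset of
that set.

\begin{lem}\label{lem:portion} (Portion Lemma)
Let $F\in C[0,1]$. Then $F\in ACG_{\ast}[0,1]$ if and only if every
$P\in\mathcal{K}([0,1])$ has a portion on which $F$ is $AC_{\ast}$.
\end{lem}

\begin{proof}
If the closed sets $E_n$ witness that $F\in ACG_{\ast}[0,1]$, then one of them
contains a portion of~$P$, by the Baire category theorem.

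For the converse, call $X\subseteq\mathbb{R}$ \emph{tame} if $X\cap[0,1]$ is
covered by countably many closed sets on each of which $F$ is $AC_{\ast}$. The
union~$V$ of all tame rational open intervals is tame, so it suffices to show
that $P=[0,1]\setminus V$ is empty. If it is not, then $F$ is $AC_{\ast}$ on
some portion $P\cap U$. This portion is a countable union of closed sets, so it
is tame. Since $U\cap[0,1]\subseteq V\cup(P\cap U)$, the interval~$U$ is tame
too. Hence $U\subseteq V$, which contradicts $P\cap U\neq\emptyset$.
\end{proof}

The second lemma, due to Hurewicz, supplies the set from which we reduce.

\begin{lem}\label{lem:hurewicz}
The set $\mathcal{H}=\{K\in\mathcal{K}(2^{\N}): \text{every } A\in K \text{ is
finite}\}$ is coanalytic hard.
\end{lem}

\begin{proof}
Given a tree $T$ on $\N$, let $K_T$ consist of $\emptyset$ and those finite or
infinite sets $\{a_1<a_2<\cdots\}$ for which all the sequences
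$(a_1,a_2-a_1,\ldots,a_r-a_{r-1})$ with $r\geq1$ lie in~$T$. Then $A\in K_T$ if
and only if $A\cap[1,m]\in K_T$ for all~$m$. So $K_T$ is closed, and
$\{A\cap[1,m]:A\in K_T\}$ depends only on which of the finitely many sequences
with sum at most~$m$ lie in~$T$. Thus $T\mapsto K_T$ is continuous. Finally,
$K_T$ has an infinite member exactly when $T$ has an infinite branch.
\end{proof}

\section{Square Roots of Distance Functions}\label{sec:root}

Let $\mathcal{C}$ be the middle-thirds Cantor set. It is the range of the
continuous injection $\pi(S)=\sum_{i\in S}2\cdot 3^{-i}$ defined on $2^{\N}$. A
\emph{gap} will always mean a component of $[0,1]\setminus\mathcal{C}$. For
$n\in\N$ and $A\subseteq\N$, put
\[
B_n=\{i\in\N: 10^n<i\leq 10^{n+1}\}, \qquad B_A=\bigcup_{n\in A}B_n, \qquad
P_A=\{\pi(S):S\subseteq B_A\}.
\]
So $P_A$ is the compact set of points of $\mathcal{C}$ whose nonzero digits lie
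in the blocks indexed by~$A$. For $K\in\mathcal{K}(2^{\N})$ and $x\in[0,1]$,
define
\begin{equation}\label{eq:def}
E_K=\bigcup_{A\in K}P_A, \qquad F_K(x)=\sqrt{\dist(x,E_K)}.
\end{equation}
Note that $0\in E_K\subseteq\mathcal{C}$, and in particular $F_K(0)=0$.

\begin{prop}\label{prop:cont}
Each $E_K$ is compact, and $K\mapsto F_K$ is continuous from
$\mathcal{K}(2^{\N})$ to $C[0,1]$.
\end{prop}

\begin{proof}
The set $E_K$ is the image of $K\times 2^{\N}$ under the uniformly continuous
map $(A,S)\mapsto\pi(S\cap B_A)$ on $2^{\N}\times2^{\N}$. Hence it is compact
and depends continuously on~$K$. Since $|\sqrt{s}-\sqrt{t}|\leq\sqrt{|s-t|}$, we
have $\|F_K-F_L\|_\infty\leq\sqrt{d_H(E_K,E_L)}$.
\end{proof}

\begin{prop}\label{prop:finite}
If $K\in\mathcal{H}$, then $F_K\in ACG_{\ast}[0,1]$.
\end{prop}

\begin{proof}
Each point of $E_K$ is $\pi(S)$ for a finite set~$S$, so the closed set $E_K$ is
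countable. Thus the singletons of~$E_K$, together with the rational closed
subintervals of $[0,1]\setminus E_K$, form a countable cover of $[0,1]$ by
closed intervals, some of them degenerate. On each of these $F_K$ is Lipschitz,
and hence $AC_{\ast}$.
\end{proof}

The next proposition contains the one real estimate in the paper. Only the case
$G=F_K$ is needed for Theorems~\ref{thm:acg} and~\ref{thm:graph}.

\begin{prop}\label{prop:infinite}
If $K\notin\mathcal{H}$, then $F_K\notin ACG_{\ast}[0,1]$. More generally, if
$K\notin\mathcal{H}$ and $G\in C[0,1]$ is such that $G-F_K$ is constant on each
gap, then $G\notin ACG_{\ast}[0,1]$.
\end{prop}

\begin{proof}
Choose an infinite $A\in K$. By the Portion Lemma, it suffices to show that $G$
is not $AC_{\ast}$ on any portion $P_A\cap U$. Fix such a portion and a point
$\pi(S)$ in it, where $S\subseteq B_A$.

Let $n\in A$, and put $k=10^n$ and $h=3^{-10k}$, so that
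$B_n=\{k+1,\ldots,10k\}$. For each of the $2^{9k-1}$ sets
$R\subseteq B_n\setminus\{10k\}$, define
\[
u_R=\pi\bigl((S\cap[1,k])\cup R\bigr), \qquad J_R=[u_R,\,u_R+2h].
\]
Both endpoints of $J_R$ lie in $P_A$, since adding $2h$ to $u_R$ just changes
the digit in position $10k\in B_n$ from~$0$ to~$2$. The $u_R$ are distinct
integer multiples of~$3h$, so the $J_R$ are pairwise disjoint. They all lie in
the interval $[u_\emptyset,\,u_\emptyset+3^{-k}]$, and so does $\pi(S)$. Hence,
once $n$ is large enough, they form a $(P_A\cap U)$-edged pre-partition of total
length at most~$3^{-k}$.

Now $[u_R,\,u_R+3h]$ is one of the intervals at stage $10k-1$ of the
construction of~$\mathcal{C}$, so its middle third $(u_R+h,\,u_R+2h)$ is a gap.
At the right endpoint of this gap $F_K$ is zero, because $P_A\subseteq E_K$. At
its midpoint $F_K$ is at least $\sqrt{h/2}$, because $E_K\subseteq\mathcal{C}$.
By continuity $G-F_K$ is constant on the closure of the gap, and so
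$\omega(G,J_R)\geq\sqrt{h/2}\geq\frac12\cdot3^{-5k}$. Therefore
\begin{equation}\label{eq:count}
\sum_R\omega(G,J_R)\;\geq\;2^{9k-2}\cdot3^{-5k}
\;=\;\frac14\Bigl(\frac{512}{243}\Bigr)^{k}\;>\;1 .
\end{equation}
Since $A$ is infinite, $3^{-k}$ can be made as small as we please. So no
$\delta$ works for $\epsilon=1$, and $G\notin AC_{\ast}(P_A\cap U)$.
\end{proof}

This completes the reduction for Theorem~\ref{thm:acg}. For the other two
theorems we also need the derivatives of the functions~$F_K$.

\begin{prop}\label{prop:deriv}
For every $K\in\mathcal{K}(2^{\N})$ the derivative $f_K=F_K'$ exists a.e., and
$K\mapsto f_K$ is continuous from $\mathcal{K}(2^{\N})$ to $M[0,1]$.
\end{prop}

\begin{proof}
On each gap, $F_K(x)=\min_{p\in E_K}\sqrt{|x-p|}$ is a minimum of concave
functions, and so it is concave. Since $\mathcal{C}$ is null, $F_K$ is
differentiable a.e. Suppose that $K_j\to K$. Almost every~$x$ lies in a gap and
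is a point of differentiability of $F_K$ and of all the~$F_{K_j}$. For such~$x$,
and for $t>0$ with $x\pm t$ in the same gap, concavity gives
\[
\frac{F_{K_j}(x+t)-F_{K_j}(x)}{t}\;\leq\; f_{K_j}(x)\;\leq\;
\frac{F_{K_j}(x)-F_{K_j}(x-t)}{t}.
\]
Let $j\to\infty$, using Proposition~\ref{prop:cont}, and then let $t\to0$. We
obtain $f_{K_j}(x)\to f_K(x)$. So $f_{K_j}\to f_K$ a.e., and hence in measure.
\end{proof}

\section{Two Relations are Borel}\label{sec:borel}

It remains to obtain the upper bounds. These rest on two observations, the first
for $ACG_{\ast}[0,1]$ and the second for the graph.

\begin{prop}\label{prop:borel1}
The set $Y$ of pairs $(F,P)\in C[0,1]\times\mathcal{K}([0,1])$ such that $F$ is
$AC_{\ast}$ on no portion of~$P$ is Borel.
\end{prop}

\begin{proof}
For a rational open interval $U$ and rationals $\epsilon,\delta>0$, let
$W(U,\epsilon,\delta)$ be the set of $(F,P)$ for which some $(P\cap U)$-edged
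pre-partition $\mathcal{D}$ satisfies $\sum_{J\in\mathcal{D}}\mu(J)<\delta$ and
$\sum_{J\in\mathcal{D}}\omega(F,J)>\epsilon$. This set is open. For, if $(G,Q)$
is close enough to $(F,P)$, then the finitely many endpoints occurring
in~$\mathcal{D}$ can be moved to nearby points of $Q\cap U$ without changing
their order. Both strict inequalities persist, since $\omega(F,[c,d])$ is
jointly continuous in $F,c,d$. Now $(F,P)\in Y$ if and only if
\[
\forall U\;\bigl[\,P\cap U\neq\emptyset\;\Longrightarrow\;
\exists\epsilon\;\forall\delta\;\,(F,P)\in W(U,\epsilon,\delta)\,\bigr].
\]
The condition $P\cap U\neq\emptyset$ is open, and all three quantifiers are
countable.
\end{proof}

\begin{prop}\label{prop:borel2}
There is a Borel set $Z\subseteq M[0,1]\times C[0,1]$ such that, whenever $F$ is
differentiable a.e., we have $(f,F)\in Z$ if and only if $F'=f$ a.e.
\end{prop}

\begin{proof}
Let $\Delta_nF(x)=n\bigl(F(\min\{x+\frac1n,1\})-F(x)\bigr)$. Each
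$\Delta_n:C[0,1]\to M[0,1]$ is continuous, so
$Z=\{(f,F):\Delta_nF\to f\text{ in }M[0,1]\}$ is Borel. If $F$ is differentiable
a.e., then $\Delta_nF\to F'$ a.e., and hence in $M[0,1]$.
\end{proof}

We can now deduce the three theorems, recalling that we may take $[a,b]=[0,1]$.

\begin{thmA}
The subset $ACG_{\ast}[a,b]$ of $C[a,b]$ is coanalytic complete, and hence not
Borel.
\end{thmA}

\begin{proof}
By the Portion Lemma, the complement of $ACG_{\ast}[0,1]$ is the projection of
the Borel set~$Y$ of Proposition~\ref{prop:borel1}. So $ACG_{\ast}[0,1]$ is
coanalytic. By Propositions~\ref{prop:cont}--\ref{prop:infinite}, its preimage
under the continuous map $K\mapsto F_K$ is~$\mathcal{H}$. So it is coanalytic
hard by Lemma~\ref{lem:hurewicz}.
\end{proof}

\begin{thmB}
The subset $\Gamma[a,b]$ of $M[a,b]\times C[a,b]$ is coanalytic complete, and
hence not Borel.
\end{thmB}

\begin{proof}
By (A) and Proposition~\ref{prop:borel2}, the set $\Gamma[0,1]$ consists of
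those $(f,F)\in Z$ with $F(0)=0$ and $F\in ACG_{\ast}[0,1]$. So it is coanalytic
by the previous theorem. The map $K\mapsto(f_K,F_K)$ is continuous by
Propositions~\ref{prop:cont} and~\ref{prop:deriv}. Since $F_K(0)=0$ and
$F_K'=f_K$ a.e.\ for every~$K$, Propositions~\ref{prop:finite}
and~\ref{prop:infinite} show that the preimage of $\Gamma[0,1]$ under this map
is~$\mathcal{H}$.
\end{proof}

\begin{thmC}
The subset $\Den[a,b]$ of $M[a,b]$ is $\mathbf{\Sigma}^1_2$. It is coanalytic
hard, and hence not analytic.
\end{thmC}

\begin{proof}
The set $\Den[0,1]$ is the projection of $\Gamma[0,1]$, so it is
$\mathbf{\Sigma}^1_2$. We claim that its preimage under the continuous map
$K\mapsto f_K$ is~$\mathcal{H}$. If $K\in\mathcal{H}$, then $f_K\in\Den[0,1]$ by
Proposition~\ref{prop:finite}. Conversely, suppose that $f_K=G'$ a.e.\ for some
$G\in ACG_{\ast}[0,1]$. If $[c,d]$ is contained in a gap, then $F_K$ is
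Lipschitz on $[c,d]$. So both $F_K$ and $G$ restrict to members of
$ACG_{\ast}[c,d]$, and $G-F_K$ is constant on $[c,d]$ by~(B). Thus $G-F_K$ is
constant on each gap, and Proposition~\ref{prop:infinite} forces
$K\in\mathcal{H}$.
\end{proof}

\section{Further Questions}\label{sec:questions}

The functions $F_K$ are quite regular even when $K\notin\mathcal{H}$. They all
satisfy the H\"older condition $|F(x)-F(y)|\leq|x-y|^{1/2}$. They also all
belong to the class $ACG$ of primitives for the Denjoy--Khintchine integral,
which is defined like $ACG_{\ast}$ but with $|F(d)-F(c)|$ in place of
$\omega(F,[c,d])$. Indeed, $F_K$ vanishes on $E_K$ and is locally Lipschitz
elsewhere. Hence the proof of Theorem~\ref{thm:acg} shows that no analytic
condition picks out the $ACG_{\ast}$ functions even from among the
$\frac12$-H\"older functions in $ACG$. By contrast, the reduction in
\cite{Westrick} sends ill-founded trees to functions outside $ACG$.

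We close with two questions which the present method does not settle.

\begin{Q}
Westrick's proof that $\Den[a,b]$ is coanalytic goes through Denjoy's
transfinite process of totalization. Is there a criterion for integrands, in the
spirit of the Portion Lemma, which gives this bound without ordinals?
\end{Q}

\begin{Q}
Following Dougherty and Kechris, Walsh \cite{Walsh} asks whether some Borel set
agrees with $\Gamma[a,b]$ on $\Den[a,b]\times C[a,b]$. Our functions cannot rule
this out, since the compact set of all pairs $(f_K,F_K)$ assigns the correct
primitive to each integrable~$f_K$. Can some other explicit family of functions
do so?
\end{Q}

\end{document}
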